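# The telescope conjecture for gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the telescope conjecture for the derived category of every graded gentle algebra, and for the partially wrapped Fukaya category of every graded marked surface. We also show that the telescope conjecture for t-structures fails for a gentle algebra of dimension 8. The two conjectures are therefore inequivalent, even for finite-dimensional algebras.

## 1. Introduction

Let 𝒯 be a compactly generated triangulated category. A localizing subcategory is *smashing* if its inclusion has a right adjoint that preserves coproducts. The telescope conjecture for 𝒯 is the statement:

**(TC)** Every smashing subcategory is generated by compact objects of 𝒯.

For the derived category of a ring there is a stronger form [BH, HN, HHZ]. A t-structure (𝒰,𝒱), with Hom(𝒰,𝒱)=0, is *homotopically smashing* if 𝒱 is closed under direct limits of complexes. It is *compactly generated* if 𝒱 is the right orthogonal of a set of compact objects.

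**(STC)** Every homotopically smashing t-structure is compactly generated.

### Previous results

- For commutative noetherian rings, (TC) is due to Neeman [N] and (STC) to Hrbek and Nakamura [HN].
- For hereditary rings, (TC) is due to Krause and Šťovíček [KS] and (STC) to Angeleri Hügel and Hrbek [AH]. This covers the gentle algebras derived equivalent to path algebras of type A or Ã.
- Hrbek and Sabatini [HS] proved (STC) for path algebras of finite quivers over commutative artinian rings.
- Šťovíček [Š] proved a module-theoretic version of (TC) for artin algebras with vanishing transfinite radical, including domestic special biserial algebras. Gentle algebras need not be domestic, or even of polynomial growth [ABCP, §4.3].
- Keller [Ke] disproved (TC) for general rings. Frolov [F] recently disproved it for a skew Laurent algebra and announced a smooth and proper counterexample.

For gentle algebras, Page [P] classified the thick subcategories generated by string objects. To my knowledge, both (TC) and (STC) were open for gentle algebras, and no ring was known to satisfy (TC) but not (STC).

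### New results

Let k be any field. A *graded gentle algebra* is an algebra kQ/I, with Q a finite quiver whose arrows have integer degrees, such that:

- at most two arrows start, and at most two end, at each vertex;
- I is generated by paths of length two;
- for each arrow β, at most one path αβ of length two lies in I and at most one does not, and likewise for paths βγ.

We allow infinite dimension, and regard the algebra as a dg algebra with zero differential. Ordinary gentle algebras are the finite-dimensional ones concentrated in degree 0.

**Theorem A.** *(TC) holds for each of the following categories:*

1. *the derived category D(A) of any graded gentle algebra;*
2. *the derived category D(Σ) of all modules over the partially wrapped Fukaya category of any graded marked surface Σ;*
3. *the homotopy category K(Inj A) of any ordinary gentle algebra.*

Thus the smashing subcategories of these categories correspond bijectively to the thick subcategories of compact objects.

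**Theorem B.** *Let A have vertices 0,1, arrows a,c: 0→1 and b: 1→0, and relations ba=cb=0, with paths composed from left to right. Then A is a gentle algebra of dimension 8 and global dimension 3, and (STC) fails for D(A).*

### Method

Assem, Brüstle, Charbonneau-Jodoin and Plamondon [ABCP] attach to a triangulated surface a gentle algebra of Gorenstein dimension one whose strings are the curves on the surface. We use a graded version of their algebra as the coefficient ring of a homology theory on D(Σ).

The Gorenstein property gives a universal coefficient theorem, as in [DSS]. This turns a smashing subcategory into an Ext-orthogonal class of modules, as in [KS]. That class contains many finite strings, but their curves may stop inside a triangle, and then they do not come from objects of D(Σ). The main step, in §5, completes these curves to arcs or gradable closed curves without leaving the class. It uses a form of Stallings folding [St].

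Theorem B comes from infinite curves, namely rays of irrational slope on a torus.

## 2. Reduction to a triangulated surface

**Lemma 2.1.** *Suppose 𝒯 satisfies (TC), and ℒ is a localizing subcategory generated by compact objects of 𝒯. Then ℒ and 𝒯/ℒ satisfy (TC).*

*Proof.* The right adjoint 𝒯→ℒ preserves coproducts. So a smashing subcategory of ℒ is smashing in 𝒯. It is generated by objects compact in 𝒯, and these are compact in ℒ.

Let 𝒮 be smashing in 𝒯/ℒ. Both quotient functors in 𝒯→𝒯/ℒ→(𝒯/ℒ)/𝒮 have fully faithful right adjoints preserving coproducts. The kernel of the composite is therefore smashing, hence generated by compact objects. Their images in 𝒯/ℒ are compact and generate 𝒮. ∎

A *graded marked surface* is a compact connected oriented surface with nonempty boundary, a line field, and a marked part of the boundary. The marked part consists of finitely many intervals and circles and meets every boundary component. We use three published facts.

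**(F1)** [HKK, §3.3] A system of graded arcs that contains the boundary arcs and cuts Σ into polygons defines a minimal A∞-category. Its objects are the arcs. Its morphisms have a basis of identities and directed paths along the marked boundary, composed by concatenation up to sign. Its derived category D(Σ) is independent of the arc system. The three corners of a triangle have degrees summing to 1 and, up to shifts and signs, form a distinguished triangle.

**(F2)** [HKK, §3.5] Adding a boundary arc to the marked part replaces D(Σ) by its quotient by the localizing subcategory generated by that arc.

**(F3)** [HKK, §3.4], [LP, §3] Let A be a connected graded gentle algebra with no oriented cycle in which all cyclically consecutive products of arrows vanish. Then D(A)≃D(Σ) for some graded marked surface Σ.

We claim that it suffices to prove Theorem A(2) when there are no marked circles.

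Indeed, the rest of (2) follows by inserting a boundary arc in each marked circle and applying (F2) and Lemma 2.1.

For (1), we may assume A connected. Subdivide each arrow α as α′α″, with degrees |α| and 0, and replace each relation αβ by α″β′. The resulting gentle algebra A′ satisfies the hypothesis of (F3). We have A=eA′e, where e is the sum of the old vertex idempotents. So D(A) is equivalent to the localizing subcategory of D(A′) generated by the projective module attached to e, and Lemma 2.1 applies.

For (3), K(Inj A) is compactly generated by an injective resolution of A/rad A [K2]. It is therefore the derived category of the dg endomorphism algebra of that resolution. A quadratic monomial algebra is Koszul, so this dg algebra is quasi-isomorphic to the quadratic dual of A with arrows in degree 1. That dual is graded gentle, so (1) applies.

**Setting for §§3–5.** The surface Σ has no marked circles, and 𝒯=D(Σ). A disc with at most two marked intervals gives 0 or D(k), where (TC) is trivial. In every other case choose a triangulation Γ, including the boundary arcs. As there are no punctures, each triangle has three distinct sides. The arcs x give compact generators E_x of 𝒯.

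By (F1), the graded endomorphism algebra Λ of these generators has the following presentation:

- one vertex for each arc;
- one oriented 3-cycle, of total degree 1, for each triangle;
- the product of any two consecutive arrows of the same triangle is zero.

This is the construction of [ABCP], graded and with the boundary arcs retained. The algebra Λ is finite-dimensional because the marked components are intervals.

## 3. A universal coefficient theorem

From here to the end of §5, *module* means graded Λ-module, and morphisms have degree zero. Modules are representations, with the above relations, of the covering quiver with vertices (x,n), for x∈Γ and n∈ℤ. An arrow α: x→y lifts to arrows (x,n)→(y,n+|α|). We orient the arrows so that

$$(HX)_{(x,n)}=\operatorname{Hom}(E_x,X[n])$$

is such a representation. The functor H is homological, preserves coproducts and shifts, and detects zero objects. It sends compact objects to finite-dimensional modules.

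The 3-cycle of a triangle Δ has degree 1. It therefore lifts to a single doubly infinite line, passing once through every (x,n) with x a side of Δ. Number its vertices consecutively as (Δ,p), p∈ℤ. **The three sides of Δ correspond to the three residues of p modulo 3.**

Restricting a module M to this line gives a complex of vector spaces M_Δ. Write h_Δ^p(M) for its cohomology. Call M *exact at Δ* if M_Δ is acyclic, and *exact* if it is exact at every triangle. By (F1), every HX is exact.

The next lemma is the form of the Gorenstein property [ABCP, Theorem 2.7] that we need.

**Lemma 3.1.** *An exact module has projective and injective dimension at most one.*

*Proof.* Let S_v and P_v be the simple and the indecomposable projective at a vertex v of the covering quiver. The radical of P_v is the direct sum of the submodules generated by the arrows leaving v. A nonzero path is annihilated by a preceding arrow α exactly when it begins with the next arrow on the line of α.

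So, for j≥1, the j-th term of the minimal projective resolution of S_v is ⊕P_{(Δ,p+j)}. The sum runs over the one or two ways of writing v=(Δ,p), and the differentials are the arrows of these lines. This resolution and the dual injective resolution give

$$\operatorname{Ext}^2(S_v,M)=\bigoplus h_\Delta^{p+2}(M),\qquad \operatorname{Ext}^2(M,S_v)=\bigoplus h_\Delta^{p-2}(M)^*.$$

Both vanish if M is exact. Every module has a finite filtration with semisimple factors. A semisimple module is a direct sum of simples, and is also a summand of a product of simples. Hence Ext²(−,M)=0=Ext²(M,−). ∎

**Proposition 3.2.** *Every exact module M is isomorphic to HX for some X, which can be chosen compact if M is finite-dimensional. For all X,Y∈𝒯 there is an exact sequence*

$$0\to\operatorname{Ext}^1(HX,H(Y[-1]))\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}(HX,HY)\to0.$$

*Proof.* Every projective module is HW for some coproduct W of shifts of the E_x. For such W we have Hom(W,Y)=Hom(HW,HY).

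By Lemma 3.1, M has a projective resolution 0→HW₁→HW₀→M→0. If M is finite-dimensional, we can take both W_i to be finite sums. The cone X_M of the corresponding map W₁→W₀ satisfies HX_M≅M.

If M=HX, the map W₀→X factors through X_M. The resulting map X_M→X is an isomorphism, since it becomes one under H. Applying Hom(−,Y) to the triangle W₁→W₀→X→W₁[1] gives the sequence. ∎

## 4. The modules attached to a smashing subcategory

Fix a smashing subcategory 𝒮⊂𝒯, with right adjoint τ. Define

$$\mathcal X=\{M:\ \operatorname{Hom}(M,HY)=0=\operatorname{Ext}^1(M,HY)\text{ for all }Y\in\mathcal S^\perp\}.$$

The class 𝒮^⊥ is closed under all shifts, and its left orthogonal is 𝒮. So Proposition 3.2 gives

$$X\in\mathcal S\iff HX\in\mathcal X.\tag{1}$$

**Lemma 4.1.** *The class 𝒳 is closed under shifts, direct sums, summands, extensions, and images, kernels and cokernels of maps between its members.*

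*Proof.* Shifts, sums and summands are clear. Each HY has injective dimension at most one. So if two terms of a short exact sequence lie in 𝒳, the third does too.

Let J be the image of a map M′→M between members of 𝒳. Then Hom(J,HY)=0 because J is a quotient of M′. Also Ext¹(M,HY)→Ext¹(J,HY) is surjective, so Ext¹(J,HY)=0. Thus J∈𝒳, and the claims about kernels and cokernels follow. ∎

Let 𝒩⊂𝒳 be the class of **finite-dimensional images of maps between exact modules in 𝒳**.

**Lemma 4.2.** *Every exact module in 𝒳 is a directed union of submodules belonging to 𝒩.*

*Proof.* We use a standard fact [K1, §2]. If F: 𝒯→Ab is homological and preserves coproducts, then each element of F(X) comes from F(C) along some map C→X with C compact. Indeed, the restriction of F to the compact objects 𝒯^c is flat, so X↦Hom(−,X)⊗_{𝒯^c}F is homological and preserves coproducts. Its natural map to F is invertible on compact objects, hence on all objects.

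By Proposition 3.2 and (1), the given module is HX with X∈𝒮. Apply the fact to F=Hom(E_x,(τ−)[n]). This functor preserves coproducts because 𝒮 is smashing. Since τX=X, every homogeneous element of HX lies in the image of a composite

$$H\tau C\to HC\to HX$$

with C compact. This image is finite-dimensional, so it belongs to 𝒩. Taking finite direct sums of the objects C shows that these images form a directed family. ∎

Theorem A will follow from the next statement, which is proved in §5.

**Proposition 4.3.** *Every N∈𝒩 is a quotient of a finite-dimensional exact module in 𝒳.*

*Proof of Theorem A.* Let 0≠X∈𝒮. By Lemma 4.2, HX has a nonzero submodule in 𝒩. Proposition 4.3 gives a nonzero map B→HX with B finite-dimensional, exact and in 𝒳. By Proposition 3.2 and (1), it lifts to a nonzero map C→X with C compact and in 𝒮.

Let ℒ be the localizing subcategory generated by 𝒮∩𝒯^c. Every X∈𝒮 lies in a triangle X′→X→X″→X′[1] with X′∈ℒ and X″∈ℒ^⊥. Then X″∈𝒮, so X″=0 by the previous paragraph. Hence 𝒮=ℒ. ∎

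## 5. Closing up strings

### Strings as paths

Let G be the dual graph of Γ. It has a trivalent vertex for each triangle, a leaf for each boundary arc, and an edge for each arc. A *path* is a nonempty edge path in G without backtracking. The reverse of a path w is written w⁻¹.

Two consecutive edges of a path are distinct sides of the triangle between them, so exactly one arrow of that triangle joins them. A path w thus defines a walk in the quiver of Λ. This walk lifts to the covering quiver, uniquely up to shift. The *string module* M(w) has one basis vector for each edge occurrence in w. Each arrow of the walk sends the vector at its source to the vector at its target, and all other actions are zero.

A walk is reduced and avoids the relations exactly when consecutive letters belong to different triangles. So every string module arises in this way. This is the correspondence between strings and curves of [ABCP, §4.2], with curves allowed to end inside triangles.

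The same construction applies to a closed path without cyclic backtracking, provided the signed sum of the degrees of its arrows is zero.

Each passage of a path through Δ contributes an acyclic summand k→k to the complex at Δ. Each end at Δ contributes a one-dimensional summand. Consequently:

**(S1)** The cohomology of M(w)_Δ has a basis indexed by the ends of w at Δ. The cohomological degree of an end, modulo 3, records the edge of w at that end. Paths between leaves give exact modules. So do closed paths of degree zero, and band modules are exact for the same reason.

A finite-dimensional module is supported on a finite part of the covering quiver, which defines a string algebra. The classification of Butler and Ringel [BR] therefore gives:

**(S2)** Every finite-dimensional module is a direct sum of string and band modules.

Call a path w *good* if M(w)∈𝒳. This does not depend on the shift, and w is good if and only if w⁻¹ is.

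**Lemma 5.1.**

1. *If u, v and uv are paths and two of them are good, so is the third.*
2. *Let w,u,v be paths such that wu and wv are good paths and u,v begin with different edges. Then w,u,v are good.*

*Proof.* (1) The module M(uv) is an extension of suitable shifts of M(u) and M(v). The quotient is the one containing the source of the joining arrow. Apply Lemma 4.1.

(2) The path w ends at a triangle Δ. Say its last basis vector lies at (Δ,p). The other two sides of Δ correspond to p+1 and p−1. So one of the two joining arrows points away from w and the other points towards it. With suitable shifts, M(w) is thus a quotient of one of M(wu), M(wv) and a submodule of the other. It lies in 𝒳 by closure under images. Now apply (1). ∎

### Branching

Call a set Z of triangles *branching* if, for every Δ∈Z and each of the three edges at Δ, some good path leaves Δ along that edge and ends in Z or at a leaf. A union of branching sets is branching. **From now on Z is the largest branching set.**

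**Lemma 5.2.** *Every N∈𝒩 is exact at all triangles outside Z.*

*Proof.* Let Z₀ be the set of triangles at which some member of 𝒩 is not exact. We show that Z₀ is branching.

Suppose h_Δ^p(N)≠0, where N∈𝒩 is the image of a map M′→M between exact modules in 𝒳.

Every cycle of N_Δ is a boundary in M_Δ. By Lemma 4.2 there is N₁∈𝒩 with N⊂N₁⊂M such that h_Δ^p(N)→h_Δ^p(N₁) is zero. The long exact sequence gives

$$h_\Delta^{p-1}(N_1/N)\ne0.$$

Lemma 4.2 also gives a submodule N₂⊂M′ in 𝒩 that maps onto N. Let K be the kernel of N₂→N. This map is zero on cohomology, because it factors through M′. Hence

$$h_\Delta^{p+1}(K)\ne0.$$

The modules N₁/N, N and K are finite-dimensional and lie in 𝒳. By the long exact sequences, they are exact outside Z₀. By (S1) and (S2), they have string summands with ends at Δ in degrees p−1, p and p+1 respectively. The corresponding good paths leave Δ along its three edges. By (S1), their other ends lie in Z₀ or at leaves. ∎

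A *gate* is an oriented edge of G starting at a vertex of Z.

**Lemma 5.3.** *For every gate e there is a good path that begins with e and either ends at a leaf or has last edge e⁻¹.*

We call a path of the second kind a *U-turn*.

*Proof.* Call a good path *admissible* if each of its endpoints is a leaf or lies in Z. For each gate f choose a shortest admissible path s(f) beginning with f. One exists because Z is branching.

*Step 1: s(f) is an initial segment of every admissible path t beginning with f.*

Suppose not. Since t is at least as long as s(f), we have s(f)=wu and t=wv, where u,v begin with different edges. By Lemma 5.1(2), the paths w⁻¹,u,v are good. They leave the endpoint Δ′ of w along its three edges, and they end in Z or at leaves. So Z∪{Δ′} is branching, and Δ′∈Z. Then w is admissible and shorter than s(f), a contradiction.

*Step 2: if s(f) ends in Z and f′ is the first edge of s(f)⁻¹, then s(f′)=s(f)⁻¹.*

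By Step 1, s(f)⁻¹=s(f′)r for some possibly empty r. If r were nonempty, it would be good by Lemma 5.1(1). Then r⁻¹ would be an admissible path beginning with f and shorter than s(f). So r is empty. In particular f″=f, so f↦f′ is injective where it is defined.

*Step 3: counting.*

If s(f) ends at Δ∈Z, call the two gates at Δ other than f′ the *successors* of f. Let O be the smallest set of gates containing e and closed under successors. By Lemma 5.1(1), for each f∈O there is a good path t_f that begins with e and has s(f) as a final segment.

If some t_f ends at a leaf, we are done. Otherwise every f∈O has two successors in O, both starting at the endpoint of s(f). If these endpoints were pairwise distinct, we would have |O|≥2|O|. This is impossible, since O is finite and nonempty.

So there are f≠g in O such that t_f and t_g end at the same triangle. Their last edges differ by Step 2. Hence t_f t_g⁻¹ has no backtracking. It is good by Lemma 5.1(1), and it is a U-turn. ∎

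### Proof of Proposition 4.3

It suffices to treat each indecomposable summand of N. These summands lie in 𝒳, and the band summands are already exact. Consider a summand M(w). By Lemma 5.2 and (S1), each end of w is a leaf or lies in Z.

We choose a continuation at each end. At a leaf, take the empty continuation. At an end in Δ∈Z whose basis vector lies at (Δ,p), apply Lemma 5.3 to the gate corresponding to p+1. The arrow joining w to this continuation then points **away from w**.

Let l and r be the continuations starting at the initial and the terminal vertex of w respectively. There are three cases.

*Neither is a U-turn.* Put B=M(l⁻¹wr).

*Exactly one is a U-turn.* After reversing w if necessary, it is r. Put B=M(l⁻¹wrw⁻¹l).

In these two cases the displayed path has no backtracking and joins two leaves. It is good by Lemma 5.1(1). So B is exact and lies in 𝒳. The arrows joining the first copy of w to the rest point away from it, so M(w) is a quotient of a suitable shift of B.

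*Both are U-turns.* Consider the closed path

$$w\,z,\qquad z=r\,w^{-1}\,l\,w\,r^{-1}\,w^{-1}\,l^{-1}.$$

A U-turn and its reverse have the same first edge and the same last edge. So wz has no cyclic backtracking.

Its degree is zero. Each of w,r,l is traversed equally often in the two directions. The two junctions from w to r^{±1} cancel the two from r^{±1} to w⁻¹. The two junctions from w⁻¹ to l^{±1} cancel the two from l^{±1} to w.

Let B be the module of this closed path, which is exact by (S1). Both arrows joining w to z point away from w. So, with suitable shifts, there is an exact sequence

$$0\to M(z)\to B\to M(w)\to0.$$

The path z is good by Lemma 5.1(1), so B∈𝒳. This proves Proposition 4.3, and with it Theorem A. ∎

## 6. Failure of the conjecture for t-structures

Let A be the algebra of Theorem B. Its surface is a torus with one boundary component. The words used below are the Sturmian cutting sequences of parallel rays of irrational slope [MH]. The proof itself is algebraic and independent of §§2–5.

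### The complexes

The algebra A has basis e₀, e₁, a, c together with

$$d_{00}=ab,\qquad d_{01}=abc,\qquad d_{10}=b,\qquad d_{11}=bc.$$

These elements satisfy

$$d_{ij}d_{jl}=0,\quad a\,d_{1j}=d_{0j},\quad c\,d_{1j}=0,\quad d_{i0}\,c=d_{i1},\quad d_{i0}\,a=0.\tag{2}$$

We use left modules. Put P_i=Ae_i, so that Hom(P_i,P_j)=e_iAe_j acts by right multiplication. Let S_i be the top of P_i. We have Ac≅P₀, rad P₀≅P₁/Ac and rad P₁≅S₀⊕P₀. So S₀ and S₁ have projective dimensions 2 and 3. As the global dimension is finite, every complex of projectives is K-projective.

For a word u=u₀u₁u₂… in the letters 0 and 1, define the complex

$$R(u)=\bigl(P_{u_0}\xrightarrow{d_{u_0u_1}}P_{u_1}\xrightarrow{d_{u_1u_2}}P_{u_2}\to\cdots\bigr),$$

with P_{u_n} in degree n.

Fix an irrational θ∈(0,1). For ρ∈(0,1] define the word x(ρ) by

$$x(\rho)_n=\lceil (n+1)\theta+\rho\rceil-\lceil n\theta+\rho\rceil.$$

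**Lemma 6.1.** *If ρ<σ, then x(ρ) and x(σ) differ in infinitely many positions. At these positions the pairs (x(ρ)_n, x(σ)_n) alternate between (0,1) and (1,0), beginning with (0,1).*

*Proof.* Put δ_n=⌈nθ+σ⌉−⌈nθ+ρ⌉. Then δ₀=0, and δ_n∈{0,1} because 0<σ−ρ<1. Both values occur infinitely often, since the multiples of θ are dense modulo 1. Finally, x(σ)_n−x(ρ)_n=δ_{n+1}−δ_n. ∎

Let Ω=ℚ∩(0,1), and write R_ρ=R(x(ρ)). Define

$$\mathcal V=\{X:\operatorname{Hom}(R_\rho[n],X)=0\text{ for all }\rho\in\Omega,\ n\ge0\},\qquad \mathcal U={}^\perp\mathcal V.$$

Any set of objects of D(A) generates a t-structure in this way [AJS, Proposition 3.2]. We show that (𝒰,𝒱) violates (STC).

### The t-structure is homotopically smashing

For ρ<σ in Ω, let m(ρ,σ) be the first position at which x(ρ) and x(σ) differ. Define φ_{ρσ}: R_ρ→R_σ to be the identity below that degree, c in that degree, and zero above it. This is a chain map by Lemma 6.1 and (2). It has three properties.

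1. It factors through a perfect complex, namely the quotient of R_ρ by its terms of degree greater than m(ρ,σ).
2. For ρ<σ<ω we have φ_{σω}∘φ_{ρσ}=φ_{ρω}. Indeed, x(σ) has the letter 1 at m(ρ,σ) and the letter 0 at m(σ,ω). So these positions differ, and the smaller one is m(ρ,ω).
3. If ρ_i increases strictly to σ in Ω, then R_σ is the direct limit of the R_{ρ_i}. Indeed, m(ρ_i,σ)→∞ because the ceiling function is left continuous.

We claim that X∈𝒱 as soon as all the maps Hom(φ_{ρσ}[n],X), for n≥0, vanish. By property 3 there is a Milnor sequence

$$0\to{\varprojlim}^1\operatorname{Hom}(R_{\rho_i}[n+1],X)\to\operatorname{Hom}(R_\sigma[n],X)\to\varprojlim\operatorname{Hom}(R_{\rho_i}[n],X)\to0.$$

Both towers have zero transition maps, so the middle term vanishes. This proves the claim.

Now let X be a direct limit of complexes X_λ∈𝒱, and let g: R_σ[n]→X with n≥0. By property 1, g∘φ_{ρσ}[n] factors through a perfect complex, hence through some X_λ. It is therefore zero. By the claim, X∈𝒱.

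### A test object

Put y=x(1), so that y₀=1. Let ν be the Nakayama functor, applied termwise, and set

$$Y=R(y)\oplus\nu R(y).$$

**Lemma 6.2.** *Hom(R_ρ,Y[n])=0 for all ρ∈Ω and n<0. Hence Y[−m]∈𝒱 for all m≥1.*

*Proof.* For any words u,v, the space Hom(P_{u_m},P_{v_n}) has a basis consisting of:

- D_{m,n}=d_{u_mv_n}, in all cases;
- the identity I_{m,n}, if u_m=v_n;
- the arrows a_{m,n} and c_{m,n}, if (u_m,v_n)=(0,1).

By (2), the differential of the Hom complex from R(u) to R(v) is

$$\partial I_{m,n}=D_{m,n+1}\pm D_{m-1,n},\quad \partial a_{m,n}=D_{m,n+1},\quad \partial c_{m,n}=\pm D_{m-1,n},\quad \partial D_{m,n}=0,$$

where D_{−1,n}=0. The complex therefore splits into two-term complexes K_r, for r∈ℤ. In degree r, the complex K_r involves the elements I,a,c with n−m=r. In degree r+1, it involves the elements D with n−m=r+1. The same splitting holds for the subcomplex of finitely supported maps.

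Number the pairs (m,n) with m,n≥0 and n−m=r consecutively by t=0,1,2,…. Write ε_t=D_{m−1,n} for the t-th pair. Then K_r is given by

$$\partial I_t=\varepsilon_{t+1}\pm\varepsilon_t,\qquad \partial a_t=\varepsilon_{t+1},\qquad \partial c_t=\pm\varepsilon_t.$$

Here ε₀ is a basis element if r<0, and ε₀=0 if r≥0.

Call t a *mismatch* if u_m≠v_n, and call (u_m,v_n) its *type*. Suppose there are infinitely many mismatches and their types alternate. Then K_r splits into finite blocks, as follows.

For consecutive mismatches s<t there is a block with target basis ε_{s+1},…,ε_t. Its source basis is

- a_s, I_{s+1},…,I_{t−1}, if s has type (0,1);
- I_{s+1},…,I_{t−1}, c_t, if s has type (1,0).

In both cases its matrix is triangular with diagonal entries ±1, so the block is acyclic.

The only other block is the initial one, which ends at the first mismatch t. It is acyclic, for the same reason, in each of the following situations.

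(i) r<0 and t has type (0,1). The block maps I₀,…,I_{t−1},c_t to the span of ε₀,…,ε_t.

(ii) r≥0 and t has type (1,0). The block maps I₀,…,I_{t−1} to the span of ε₁,…,ε_t.

In these situations K_r is acyclic, both with arbitrary and with finite supports.

Now let x=x(ρ) with ρ∈Ω. Deleting the first j≥0 letters of x gives x(ρ′), where ρ′∈(0,1] and ρ′≡ρ+jθ modulo 1. Since ρ+jθ is not an integer, ρ′<1. So Lemma 6.1 applies to every tail of x paired with y.

Take (u,v)=(x,y). Then (i) holds for every r<0. The remaining K_r lie in degrees ≥0. Hence Hom(R_ρ,R(y)[n])=0 for n<0.

Take (u,v)=(y,x). Then (ii) holds for every r≥0. The remaining K_r lie in degrees ≤0. So the finitely supported Hom complex from R(y) to R(x) has no cohomology in positive degrees. Its k-dual is the Hom complex from R(x) to νR(y), by the natural isomorphism Hom(P,νP′)≅Hom(P′,P)*. Hence Hom(R_ρ,νR(y)[n])=0 for n<0. ∎

**Lemma 6.3.** *Both simple modules embed in H⁰(Y).*

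*Proof.* The element abc∈P₁ is a cycle of R(y) in degree 0, and it spans a copy of S₀. The first differential of νR(y) is a non-isomorphism between indecomposable injective modules, so it is not injective. Its kernel therefore contains the simple socle S₁ of νP₁. ∎

### The t-structure is not compactly generated

Let C∈𝒰 be compact and nonzero, and let m be the largest degree with H^m(C)≠0. Since Y is concentrated in degrees ≥0,

$$\operatorname{Hom}(C,Y[-m])=\operatorname{Hom}_A(H^mC,H^0Y).$$

This is nonzero by Lemma 6.3, because H^mC has a simple quotient. Lemma 6.2 now forces m≤0. So every compact object of 𝒰 lies in D^{≤0}(A).

Suppose 𝒱 were the right orthogonal of a set of compact objects. These objects would lie in 𝒰, hence in D^{≤0}(A). Then 𝒱 would contain D^{≥1}(A), and so 𝒰⊂D^{≤0}(A).

But R_ρ∈𝒰 has nonzero cohomology in every degree n with x(ρ)_n=1. In such a degree c∈P₁ is a cycle by (2). It is not a boundary, since every boundary is a combination of paths containing b. There are infinitely many such n because θ>0. This contradiction proves Theorem B. ∎

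By Theorems A and B, this algebra satisfies (TC) but not (STC).
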